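\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\cH}{\mathcal H}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\DR}{\operatorname{DR}}
\newcommand{\aDR}{\operatorname{DR}^{-1}}
\newcommand{\RG}{\mathbf R\Gamma}
\newcommand{\MF}{(\cM^\bullet,F_\bullet)}

\begin{document}

\title{Filtered perverse complexes of Banach type}
\author{Claude}
\date{Autonomous unpublished manuscript}

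\begin{abstract}
Bressler, Saito and Youssin proved that a filtered differential complex comes
from a single filtered $\cD$-module if it satisfies two conditions of local
triviality and two conditions of cohomology vanishing. We remove both
conditions of local triviality for complexes of Banach type, a class which
contains the coherent complexes and the $L^2$-complexes. For general complexes
neither condition can be removed.

We give a second criterion, which uses no stratification and involves a sharp
bound on Hausdorff measure. We show that a complex satisfying it is the
de~Rham complex of a coherent holonomic Cohen--Macaulay filtered $\cD$-module
if and only if its unfiltered cohomology has finite-dimensional stalks.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The comparison of Hodge filtrations}
The conjectures of Cheeger, Goresky and MacPherson \cite{CGM} relate
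intersection cohomology to $L^2$ forms. Saito's theory \cite{S1} relates it to
filtered $\cD$-modules. Each description comes with a Hodge filtration. To
compare the two locally, one regards the $L^2$-complex as a filtered
differential complex $\MF$ on a complex manifold $X$ and applies the inverse
de~Rham functor $\aDR$.

Two difficulties arise. The result is a complex of filtered $\cD_X$-modules,
which need not reduce to one module. Moreover, its terms are far from
coherent. Bressler, Saito and Youssin \cite{BSY} gave a criterion for overcoming
the first difficulty. This paper deals with both.

\subsection{Weak filtered perversity}
\label{subsec:wfp}
Put $n=\dim X$ and
\[
G_p=\Gr^F_p\cM^\bullet,\qquad K_p=\Gr^F_p\aDR\MF,\qquad
G=\bigoplus_pG_p,\qquad K=\bigoplus_pK_p .
\]
A \emph{stratified chart} is an analytic stratification of an open subset of
$X$, together with a local holomorphic retraction onto each stratum $S$ at
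each point $x\in S$. The fiber $Y$ of this retraction over $x$ is the
\emph{cross-section} at $x$. The complex is \emph{weakly filtered perverse}
\cite[Definition 3.2.1]{BSY} if $X$ is covered by stratified charts in which the
following hold for every $x$ and $p$:
\begin{itemize}
\item[(i)] $\Tor_i^{\cO_X}(H^jK_p,\cO_Y)=0$ along $Y$, for all $j$ and all $i>0$;
\item[(ii)] for all $j$, if $(H^jK_p)_x\otimes\cO_{Y,x}=0$ then $(H^jK_p)_x=0$;
\item[(iii)] $H^j_{\{x\}}\Gr^F_p\DR_Y\bigl((\aDR\MF)_Y\bigr)=0$ for $j<0$;
\item[(iv)] $H^jG_p=0$ for $j>0$.
\end{itemize}
The restriction to $Y$ in (iii) is a derived tensor product, so it has a meaning
even when (i) fails. The main theorem of that paper \cite[Theorem 4.1.1]{BSY}
states that (i)--(iv) imply
\begin{equation}
\label{eq:goal}
H^jK_p=0\quad\text{for all $p$ and all $j\ne0$.}
\end{equation}
This means that $\aDR\MF$ is isomorphic to one filtered $\cD_X$-module.

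Conditions (iii) and (iv) are filtered forms of the axioms for a perverse sheaf.
Conditions (i) and (ii) are of another kind: they ask for flatness and
Nakayama's lemma for the noncoherent sheaves $H^jK_p$ that one is trying to
compute. To obtain a holonomic module, coherence is assumed in addition
\cite[Proposition 5.2.1]{BSY}.

\subsection{The main results}
We say that $\MF$ is \emph{of Banach type} if it is locally represented by
differential operators acting on holomorphic functions with values in Banach
spaces (Definition~\ref{def:model}). This holds when $G$ has bounded coherent
cohomology. It also holds for every $L^2$-complex whose metric is locally
bounded below by a metric on $X$ (\S\ref{subsec:l2}).

Our first result (Theorem~\ref{thm:main}) is that \emph{conditions {\rm(i)} and
{\rm(ii)} can be deleted from the theorem of \cite{BSY} wherever the complex is
of Banach type.} Some restriction on the complex is unavoidable. For arbitrary
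sheaves neither condition can be deleted, and (iii) and (iv) do not suffice even
for fine sheaves of nuclear Fr\'echet spaces.

The second result dispenses with strata and cross-sections. A complex of Banach
type has a closed conic characteristic set $\Ch\subset T^*X$, which need not be
analytic. We call the complex \emph{strongly filtered perverse}
(Definition~\ref{def:sfp}) if the derived fibers of $G$ have cohomology only in
degrees $[-n,0]$, Hausdorff in degree $-n$, and $\Ch$ is small. For the last
condition it is enough that $\Ch$ have $(2n+2)$-dimensional Hausdorff measure
zero. We show (Theorem~\ref{thm:strong}) that \emph{strong filtered perversity
implies \eqref{eq:goal}.} Locally finite measure would not suffice.

The third result (Theorem~\ref{thm:coh}) turns coherence into a conclusion:
\emph{a filtered differential complex is the de~Rham complex of a coherent
holonomic Cohen--Macaulay filtered $\cD_X$-module if and only if it is strongly
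filtered perverse and its unfiltered cohomology has finite-dimensional stalks.}
Weak filtered perversity is not enough here, even for complexes of Banach type.

\subsection{Earlier work and sources of the method}
The closest earlier result is that of \cite{BSY}. Comparison theorems for
particular metrics have since been proved by other means, by Mochizuki
\cite{Mo} for normal crossing divisors and by Looijenga \cite{Lo} for
Baily--Borel compactifications. Our theorems, like that of \cite{BSY}, are
general criteria. We do not verify their vanishing conditions for any
particular metric.

The perturbation theory in \S\ref{subsec:pert} goes back to Taylor \cite{T}.
Resolutions by sheaves of Banach-valued functions, and the Koszul resolution
used in \S\ref{subsec:fine}, come from the work of Leiterer \cite{Le} and of
Eschmeier and Putinar \cite{EP}. Proposition~\ref{prop:BE} is modeled on the
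criterion of Buchsbaum and Eisenbud \cite{BE}, with dimension replaced by
Hausdorff measure as in Shiffman's extension theorems \cite{Sh}.
Proposition~\ref{prop:CK} is a Banach form of Kashiwara's
Cauchy--Kovalevskaya theorem \cite{K1}, proved by the classical method of
majorants. The functor of \S\ref{subsec:calkin} is a standard device of Fredholm
theory, due to Sadovskii and to Buoni, Harte and Wickstead \cite{BHW}; see
\cite{EP} for its use with complexes. For modules already known to be
coherent, constructibility of the de~Rham complex implies holonomicity by
\cite[Theorem 11.3.3]{KS}.

\subsection{Plan of the paper}
Section~\ref{sec:banach} contains two vanishing theorems for holomorphic
families of complexes of Banach spaces. Section~\ref{sec:sfp} defines Banach
type and strong filtered perversity. The main results are proved in
Sections~\ref{sec:main} and~\ref{sec:coh}, each of which ends with
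counterexamples. Section~\ref{sec:appl} treats $L^2$-complexes.

\section{Complexes of Banach spaces}
\label{sec:banach}

\subsection{General notation}
All complexes are bounded. Filtrations are increasing, exhaustive and locally
bounded below. For filtered differential complexes and right $\cD$-modules we
follow \cite[\S2]{S1} and \cite[\S2]{BSY}. If $L$ is a complex of
$\cO_X$-modules, then $L_x$ is its stalk,
$L_Y=L\otimes^{\mathbb L}_{\cO_X}\cO_Y$ is its restriction to a submanifold, and
$L(x)=L_{\{x\}}$ is its fiber. We write $\Delta_r$ for an open polydisc of
radius $r$, and $\cH^t$ for Hausdorff measure of real dimension $t$.

For a Banach space $E$, let $\cO(E)$ be the sheaf of holomorphic functions with
values in $E$. It has no higher cohomology on Stein open sets \cite{Bi}. We
denote by $E\{z\}_\rho$ the Banach space of series $u=\sum u_\beta z^\beta$ with
$\|u\|_\rho=\sum\|u_\beta\|\rho^{|\beta|}<\infty$.

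A \emph{holomorphic Banach complex} is a complex $L=(\cO(E^\bullet),D)$ in which
$D$ is a holomorphic function with values in bounded operators. Coordinates form
a regular sequence on $\cO(E)$. Hence $L_Y$ is obtained by restricting $D$ to
$Y$, and $L(x)=(E^\bullet,D(x))$.

\begin{defn}
For a complex $C$ of Banach spaces we write $C\succeq a$ if $H^jC=0$ for $j<a$
and the boundaries are closed in $C^a$.
\end{defn}

By the open mapping theorem there is then a $\kappa>0$ such that every boundary
$v$ of degree $\le a$ has a primitive of norm $\le\kappa\|v\|$. We say that
$C\succeq a$ \emph{with constant $\kappa$}. A weighted $\ell^1$-sum of copies of
$C$ has the same property, with the same constant.

By the closed range theorem, $C\succeq a$ if and only if the dual complex has no
cohomology in degrees $>-a$. For an exact sequence $0\to C'\to C\to C''\to0$ of
complexes of Banach spaces, the dual long exact sequence therefore gives
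\begin{equation}
\label{eq:les}
\begin{aligned}
C'\succeq a,\ C''\succeq a\ &\Longrightarrow\ C\succeq a,\\
C\succeq a+1,\ C''\succeq a\ &\Longrightarrow\ C'\succeq a+1 .
\end{aligned}
\end{equation}

\subsection{Perturbation}
\label{subsec:pert}
The first two statements below are known \cite{T}, \cite{EP}. We prove them
because the constants will matter.

\begin{lemma}
\label{lem:pert}
Suppose that $(C,D_0)$ is exact in degree $j$, and that every boundary $v$ of
degree $j$ or $j+1$ has a primitive of norm $\le\kappa\|v\|$. Let $D$ be another
differential on $C$ with $\|D-D_0\|\le1/(6\kappa)$. Then $(C,D)$ is exact in
degree $j$, and every $D$-boundary $v$ of degree $j+1$ has a primitive of norm
$\le5\kappa\|v\|$.

In particular, if $(C,D_0)\succeq a$ with constant $\kappa$, then
$(C,D)\succeq a$ with constant $5\kappa$.
\end{lemma}

\begin{proof}
Let $u\in C^j$. Choose $u_1$ with $D_0u_1=D_0u$ and
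$\|u_1\|\le\kappa\|Du\|+\|u\|/6$. Then choose $w$ with $D_0w=u-u_1$ and
$\|w\|\le\kappa(\|u\|+\|u_1\|)$. As $u-Dw=u_1-(D-D_0)w$, we get
\[
\|u-Dw\|\le2\kappa\|Du\|+\tfrac12\|u\| .
\]
Repeat with $u-Dw$ in place of $u$. If $Du\neq0$, we reach a primitive of $Du$
of norm $\le5\kappa\|Du\|$ in finitely many steps. If $Du=0$, the successive
$w$ form a convergent series whose sum is a primitive of $u$.
\end{proof}

\begin{cor}
\label{cor:pert}
Let $L$ be a holomorphic Banach complex.
\begin{itemize}
\item[(a)] The condition $L(x)\succeq a$ is open in $x$, and it implies
$H^jL_x=0$ for $j<a$.
\item[(b)] Exactness of $L(x)$ in all degrees $>b$ is open in $x$, and it is
equivalent to exactness of $L_x$ in all degrees $>b$.
\item[(c)] If $H^\bullet L(x)$ is finite-dimensional, then $L$ has coherent
cohomology near $x$.
\end{itemize}
\end{cor}

\begin{proof}
Apply the lemma to $E^\bullet$, and to $E^\bullet\{z-x\}_\rho$ for small $\rho$,
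with $D_0=D(x)$. Together with right exactness of the tensor product, this gives
(a) and (b).

For (c), use induction on $\dim H^\bullet L(x)$. If it is zero, apply (b).
Otherwise let $j$ be the largest degree with $H^jL(x)\ne0$. By (b) and right
exactness, $H^jL_x\to H^jL(x)$ is onto. Lift a nonzero class to a map
$\cO[-j]\to L$ near $x$, and apply the inductive hypothesis to its cone.
\end{proof}

\begin{lemma}
\label{lem:formal}
Let $D(s)$ be a holomorphic family of differentials on $C$, where $s\in\C^d$.
Suppose that $(C,D(0))\succeq a$ with constant $\kappa$, and that
$\|D-D(0)\|_\rho\le1/(6\kappa)$. If $j\le a$ and $v\in C^j\{s\}_\rho$ is a
boundary in $C[[s]]$, then it is a boundary in $C\{s\}_\rho$.
\end{lemma}

\begin{proof}
Let $v_m$ be the lowest homogeneous part of $v$, of order $m$, and write $v=Dw$
formally. Suppose that $w$ has order $<m$. Its lowest part is then a
$D(0)$-cocycle of degree $j-1<a$, so it equals $D(0)t$ for a homogeneous $t$.
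Replacing $w$ by $w-Dt$ raises its order. We may thus assume that $w$ has order
$\ge m$, and then $v_m$ is a $D(0)$-boundary.

Choose a homogeneous $w_m$ with $D(0)w_m=v_m$ and
$\|w_m\|_\rho\le\kappa\|v_m\|_\rho$. The series $v-Dw_m$ is a formal boundary of
order $>m$, and
\[
\|v-Dw_m\|_\rho\le\|v\|_\rho-\tfrac56\|v_m\|_\rho .
\]
Continuing in this way, we obtain a primitive $\sum w_m$ of norm
$\le\frac65\kappa\|v\|_\rho$.
\end{proof}

\subsection{Nakayama's lemma for local cohomology}
\label{subsec:nak}
We use coordinates $(s,y)\in\C^d\times\C^c$. Let $\Lambda_r(E)$ be the Banach
space of Laurent series $\sum u_\gamma y^\gamma$ with all $\gamma_i<0$ and with
finite norm $\sum\|u_\gamma\|r^{\gamma_1+\dots+\gamma_c}$. For $c=0$ it is $E$.
These spaces shrink as $r$ decreases. The coordinate $y_i$ acts by
multiplication, followed by omission of the monomials with a nonnegative
exponent. This operator has norm $\le r$.

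Let $U\subset\C^d$ be a polydisc and $0\le t<R$. The complement of
$U\times\overline\Delta_t$ in $U\times\Delta_R$ is covered by the Stein sets
$\{|y_i|>t\}$. Expanding the \v Cech complex in Laurent series, we obtain
\begin{equation}
\label{eq:tails}
\RG_{U\times\overline\Delta_t}(U\times\Delta_R,L)\simeq
\Bigl(\bigcap_{r>t}\Gamma\bigl(U,\cO(\Lambda_r(E^\bullet))\bigr)\Bigr)[-c]
\end{equation}
for any holomorphic Banach complex $L=(\cO(E^\bullet),D)$ on $U\times\Delta_R$.
This is compatible with shrinking $U$ and with increasing $t$.

\begin{prop}
\label{prop:nak}
Let $L$ be a holomorphic Banach complex near $0$, and put $S=\{y=0\}$ and
$Y=\{s=0\}$. If $H^j_{\{0\}}L_Y=0$ for all $j<0$, then $(H^j\RG_SL)_0=0$ for all
$j<0$.
\end{prop}

\begin{proof}
The fiber $L(0)$ is the Koszul complex of $y_1,\dots,y_c$ on $L_Y$, placed in
degrees $[-c,0]$. It is supported at $0$, so it is also the Koszul complex on
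$\RG_{\{0\}}L_Y$. Hence it is exact in degrees $\le a$, where $a=-c-1$. In
particular $L(0)\succeq a$, with some constant $\kappa$.

Write $\Lambda_r^\bullet=\Lambda_r(E^\bullet)$ and
$\Lambda^\bullet=\bigcap_{r>0}\Lambda^\bullet_r$. By \eqref{eq:tails}, the
hypothesis says that $(\Lambda^\bullet,D(0,y))$ is exact in degrees $\le a$. We
have to prove the same for
\[
\bigcup_{\rho>0}\ \bigcap_{r>0}\Lambda_r^\bullet\{s\}_\rho .
\]
Let $v\in\bigcap_r\Lambda_r^i\{s\}_\rho$ be a cocycle, with $i\le a$. Solving
order by order in $s$ shows that $v$ is a boundary in $\Lambda^\bullet[[s]]$.

Write $D=\sum D_{\beta\gamma}s^\beta y^\gamma$. Decrease $\rho$ and choose $r_0$
so that
\[
\sum_{(\beta,\gamma)\ne0}\|D_{\beta\gamma}\|\rho^{|\beta|}r_0^{|\gamma|}
\le\frac1{30\kappa}.
\]
Let $r\le r_0$. By Lemma~\ref{lem:pert}, we have
$(\Lambda_r^\bullet,D(0,y))\succeq a$ with constant $5\kappa$, and
$\Lambda^\bullet_r\{s\}_\rho$ is exact in degree $i-1$. By
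Lemma~\ref{lem:formal}, $v$ has a primitive in $\Lambda_r^{i-1}\{s\}_\rho$. Note
that $\rho$ does not depend on $r$.

It remains to find one primitive which serves for all $r$. Put $r_m=2^{-m}r_0$,
and suppose that a primitive $w_m\in\Lambda^{i-1}_{r_m}\{s\}_\rho$ has been
chosen. Take any primitive $w'\in\Lambda^{i-1}_{r_{m+1}}\{s\}_\rho$. Then
$w'-w_m=Dt$ with $t\in\Lambda^{i-2}_{r_m}\{s\}_\rho$. Choose a finite partial sum
$t'$ of $t$ such that $D(t-t')$ has norm $\le2^{-m}$ in
$\Lambda^{i-1}_{r_m}\{s\}_\rho$, and put $w_{m+1}=w'-Dt'$. The sequence $w_m$
converges in every $\Lambda^{i-1}_r\{s\}_\rho$, and its limit is the required
primitive.
\end{proof}

\subsection{A criterion of acyclicity}
We use the following consequence of Eilenberg's inequality \cite[2.10.25]{Fe}.
If $f$ is a smooth map of manifolds and $\cH^{a+b}(A)=0$, then
$\cH^a(A\cap f^{-1}(y))=0$ for $\cH^b$-almost all $y$.

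\begin{lemma}[cf.\ \cite{Sh}]
\label{lem:slice}
Let $\Sigma\subset\C^n$ satisfy $\cH^{2d+t}(\Sigma)=0$, where $t\ge0$. Then
$\cH^t(\Sigma\cap Y\setminus\{0\})=0$ for almost all linear subspaces $Y$ of
codimension $d$.
\end{lemma}

\begin{proof}
We may assume $d<n$. Let $g$ be the real dimension of the Grassmannian. The
pairs $(Y,z)$ with $0\ne z\in Y$ form a bundle over $\C^n\setminus\{0\}$ with
fibers of real dimension $g-2d$. The preimage of $\Sigma$ is therefore
$\cH^{g+t}$-null. Apply Eilenberg's inequality to the projection to the
Grassmannian.
\end{proof}

\begin{prop}
\label{prop:BE}
Let $L$ be a holomorphic Banach complex on an open set $X\subset\C^n$. Let
$\Sigma_k$ be the set of points where $L(x)\succeq1-k$ fails. Suppose that
$\Sigma_{n+1}=\emptyset$, and that $\cH^{2(n-k+1)}(\Sigma_k)=0$ for
$1\le k\le n$. Then $H^jL=0$ for $j<0$.
\end{prop}

\begin{proof}
The sets $\Sigma_1\supset\Sigma_2\supset\cdots$ are closed, and the conclusion
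holds outside $\Sigma_1$, by Corollary~\ref{cor:pert}. Assuming it outside
$\Sigma_k$, we prove it outside $\Sigma_{k+1}$. Remove $\Sigma_{k+1}$ from $X$,
so that $L(x)\succeq-k$ everywhere.

Suppose that the lowest nonzero cohomology sheaf of $L$ has degree $j<0$. It is
supported in $\Sigma_k$. Let $u$ be a nonzero germ of it, at a point which we
take as the origin. Put $c=k-1$ and $d=n-c$. By Lemma~\ref{lem:slice} with
$t=0$, there are linear coordinates $(s,y)\in\C^d\times\C^c$ such that
$\Sigma_k\cap\{s=0\}=\{0\}$. Choose small radii $0<t<r<R$ and then a small
$\rho$, so that:
\begin{enumerate}
\item $u$ is defined on $\Delta_\rho\times\Delta_R$;
\item $\Sigma_k\cap(\Delta_\rho\times\Delta_R)\subset
\Delta_\rho\times\overline\Delta_t$;
\item $(\Lambda_r(E^\bullet),D(s,y))\succeq-k$ with one constant for all
$s\in\Delta_\rho$.
\end{enumerate}
Here (2) is obtained by compactness, and (3) by Lemma~\ref{lem:pert}.

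Since $j$ is the lowest degree, (2) gives
\[
\Gamma(U\times\Delta_R,H^jL)=H^j_{U\times\overline\Delta_{t'}}(U\times\Delta_R,L)
\]
for every polydisc $U\subset\Delta_\rho$ and every $t'\in[t,R)$. By
\eqref{eq:tails} with $t'=t$, the section $u$ is represented by a holomorphic
function $v:\Delta_\rho\to\Lambda_r(E^{j-c})$. Let $\Omega$ be the open set of
points near which $v$ is a boundary in $\cO(\Lambda_r(E^\bullet))$. Taking $t'=t$
shows that $U\subset\Omega$ whenever $u$ vanishes on $U\times\Delta_R$. Taking
$t'=r$ shows that $u$ vanishes on $\Omega\times\Delta_R$.

The support of $u$ projects to a subset of $\Delta_\rho$ which is closed, by (2),
and of Lebesgue measure zero, because $\cH^{2d}(\Sigma_k)=0$. Hence
$\Omega\ne\emptyset$. Next, $j-c\le-k$. By (3), Cauchy's estimates and
Lemma~\ref{lem:formal}, each $s_0\in\Omega$ is the center of a polydisc contained
in $\Omega$, whose radius is bounded below while $s_0$ stays in a compact subset
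of $\Delta_\rho$. Thus $\Omega$ is also closed. So $\Omega=\Delta_\rho$ and
$u=0$, a contradiction.
\end{proof}

\section{Strong filtered perversity}
\label{sec:sfp}

\subsection{Complexes of Banach type}

\begin{defn}
\label{def:model}
A \emph{model} on an open subset of $\C^n$ is a filtered differential complex
$(\cO(E^\bullet),P)$ of the following form.
\begin{enumerate}
\item Each $E^j=\bigoplus_qE^j_q$ is a finite sum of Banach spaces, and
$F_p\cO(E^j)=\bigoplus_{q\le p}\cO(E_q^j)$.
\item The differential is $P=\sum_\alpha A_\alpha(z)\partial^\alpha$. The
$A_\alpha$ are holomorphic with values in bounded operators, and the component
$A_\alpha^{q'q}:E_q\to E_{q'}$ is zero for $|\alpha|>q-q'$.
\end{enumerate}
A filtered differential complex is \emph{of Banach type} if it is locally
isomorphic to a model in the filtered derived category.
\end{defn}

If $G$ has bounded coherent cohomology, then $\aDR\MF$ is locally isomorphic to a
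bounded complex of filtered free $\cD_X$-modules of finite rank \cite[\S2]{S1}.
This gives models with $E^\bullet$ finite-dimensional.

\subsection{The characteristic set}
The \emph{symbol} $\sigma(z,\xi)$ of a model is the operator with components
$\sum_{|\alpha|=q-q'}A^{q'q}_\alpha(z)\xi^\alpha$. The functor $\aDR$ takes a
complex to the complex of differential operators from $\cO_X$ into it. Hence $K$
is $\cO(E^\bullet)[\xi]$, with differential $\sigma$.

We define $\Ch\subset T^*X$ as the set of $(x,\xi)$ for which
$(E^\bullet,\sigma(x,\xi))$ is not exact. This complex is the derived fiber of
the $\Gr^F\cD_X$-complex $K$ at $(x,\xi)$, so $\Ch$ does not depend on the model.
For a coherent filtered $\cD_X$-module it is the characteristic variety. It is
closed by Corollary~\ref{cor:pert}. It is stable under $\xi\mapsto\lambda\xi$ for
$\lambda\in\C^*$, as one sees by conjugating with $\lambda^q$ on $E_q$.

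A linear subspace $V\subset T_x^*X$ is \emph{noncharacteristic} if
$V\cap\Ch\subset\{0\}$. A submanifold is noncharacteristic at $x$ if its
conormal space at $x$ is.

Fix a model, and fix $m$ with $E_q=0$ for $q>m$. For a space $V\subset\C^n$ of
constant covectors, let $\C[V]_i$ denote the homogeneous polynomials of degree
$i$ on $V$. Consider the holomorphic Banach complexes
\[
K^V_p=\Bigl(\bigoplus_q\cO(E^\bullet_q)\otimes\C[V]_{p-q},\ \sigma|_V\Bigr).
\]
They vanish for $p\ll0$. We have $K^0_p=G_p$ and $K_p^{\C^n}=K_p$. If
$V'\subset V$ is a hyperplane, multiplication by its equation gives a termwise
split exact sequence
\begin{equation}
\label{eq:flag}
0\to K^V_{p-1}\to K^V_p\to K^{V'}_p\to0 .
\end{equation}

\begin{lemma}
\label{lem:flag}
\mbox{}
\begin{itemize}
\item[(a)] The complex $G(x)$ is exact in degrees $>b$ if and only if all the
$K^V_p(x)$ are.
\item[(b)] If $V\ne0$ is noncharacteristic at $x$, then $K^V_p(x)$ is exact for
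$p\ge m$.
\item[(c)] If $G(x)\succeq a$ and $V$ contains a subspace of dimension $d$ which
is noncharacteristic at $x$, then $K^V_p(x)\succeq a+d$ for all $p$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{eq:flag}, by induction on $\dim V$ and on $p$.

For (b), consider the complex $\bigoplus_q\cO(E^\bullet_q)(p-q)$ on the projective
space of lines in $V$, with differential $\sigma(x,\cdot)$. Its fibers are exact,
so it is exact by Corollary~\ref{cor:pert}. The twists $p-q$ are nonnegative. The
usual computation with Laurent series on the standard covering shows that its
terms have no higher cohomology, and that their global sections form $K^V_p(x)$.
So this complex is exact too.

For (c), take a complete flag $(V_i)$ in $V$ with $V_d$ noncharacteristic. For
$1\le i\le d$ we get $K_p^{V_i}(x)\succeq a+i$ from the same assertion for $i-1$,
by descending induction on $p$. The induction starts by (b), and it uses
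\eqref{eq:flag} and the second line of \eqref{eq:les}. For $i>d$, ascending
induction on $p$ and the first line of \eqref{eq:les} preserve the bound $a+d$.
\end{proof}

\subsection{The definition of strong filtered perversity}
For $1\le d\le n$, let $W_d$ be the set of points $x$ such that $T_x^*X$ has no
noncharacteristic subspace of dimension $d$.

\begin{defn}
\label{def:sfp}
A filtered differential complex is \emph{strongly filtered perverse} if it is of
Banach type and satisfies the following conditions:
\begin{itemize}
\item[(P1)] $H^jG=0$ for $j>0$;
\item[(P2)] near each point $x$ there is a model for which $G(x)\succeq-n$;
\item[(P3)] $\cH^{2d}(W_d)=0$ for $1\le d\le n$.
\end{itemize}
\end{defn}

The word ``strongly'' refers to the closed range required in (P2). Neither of
the two notions of filtered perversity implies the other; see
Examples~\ref{ex:strong} and~\ref{ex:acyclic}.

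\begin{lemma}
\label{lem:P3}
Condition {\rm(P3)} holds if $\cH^{2n+2}(\Ch)=0$. It also holds if $X$ is covered
by stratified charts in which the cross-section at each $x$ is noncharacteristic
at $x$.
\end{lemma}

\begin{proof}
If $x\in W_d$, then every $d$-dimensional subspace of $T^*_xX$ meets $\Ch$ in at
least a complex line. By Lemma~\ref{lem:slice} with $t=2$, we get
$\cH^{2(n-d)+2}(\Ch\cap T_x^*X)>0$. Eilenberg's inequality for $T^*X\to X$ now
gives the first assertion. In the second case, $W_d$ lies in the union of the
strata of dimension $<d$.
\end{proof}

\section{From filtered perversity to filtered $\cD$-modules}
\label{sec:main}

\subsection{The main theorem}

\begin{thm}
\label{thm:main}
Let $\MF$ be a filtered differential complex on $X$. Suppose that $X$ is covered
by stratified charts in which {\rm(iii)} and {\rm(iv)} of \S\ref{subsec:wfp} hold
at every point. Assume {\rm(i)} and {\rm(ii)} only at those points, if any, near
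which $\MF$ is not of Banach type. Then
\[
H^j\Gr^F_p\aDR\MF=0\quad\text{for all $p$ and all $j\ne0$,}
\]
so that $\aDR\MF$ is isomorphic to a filtered $\cD_X$-module.
\end{thm}

\begin{proof}
The complex $K_p$ has a finite filtration with quotients
$G_q\otimes\Gr^F_{p-q}\cD_X$. So (iv) settles the case $j>0$.

Let $x$ lie in a stratum $S$ of codimension $c$, with cross-section $Y$. We first
deduce from (iii), as in \cite{BSY}, that
\begin{equation}
\label{eq:cross}
H^j_{\{x\}}(K_p)_Y=0\quad\text{for all $p$ and all $j<0$.}
\end{equation}
Let $\eta_1,\dots,\eta_c$ be the symbols of coordinate vector fields on $Y$. Let
$N^{(i)}$ be the graded Koszul complex of $\eta_1,\dots,\eta_i$ on $K_Y$. Up to a
shift of the index $p$, the complex in (iii) is $N^{(c)}_p$. There are
distinguished triangles
$N^{(i-1)}_{p-1}\to N^{(i-1)}_p\to N^{(i)}_p\xrightarrow{+1}$. By ascending
induction on $p$, the vanishing of $H^j_{\{x\}}$ for $j<0$ passes from $N^{(i)}$
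to $N^{(i-1)}$. This proves \eqref{eq:cross}.

By induction on $c$, we may assume that the sheaves $H^jK_p$ with $j<0$ are
supported in $S$ near $x$. Then $(H^jK_p)_x=(H^j\RG_SK_p)_x$ for $j<0$. If $\MF$
has a model near $x$, then $K_p$ is a holomorphic Banach complex, and these
groups vanish by \eqref{eq:cross} and Proposition~\ref{prop:nak}.

At the remaining points the argument of \cite{BSY} applies. By (i) we have
$H^j((K_p)_Y)=H^jK_p\otimes\cO_Y$. For $j<0$ these sheaves are supported at $x$,
so they vanish by \eqref{eq:cross}. Then (ii) gives $(H^jK_p)_x=0$.
\end{proof}

When the cross-sections are noncharacteristic, both vanishing conditions can be
stated in terms of $\Gr^F\cM^\bullet$ alone.

\begin{cor}
\label{cor:main}
Let $\MF$ be of Banach type. Suppose that $X$ is covered by stratified charts in
which the cross-section at each $x$ is noncharacteristic at $x$. If $H^jG=0$ for
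$j>0$, and $H^j_{\{x\}}G=0$ for all $x$ and all $j<0$, then \eqref{eq:goal}
holds.
\end{cor}

\begin{proof}
The preceding proof used (iii) only through \eqref{eq:cross}, so we verify the
latter. Let $d$ be the codimension of $Y$. The Koszul resolution of $\cO_Y$ gives
$H^j_{\{x\}}(G_p)_Y=0$ for $j<-d$. Take a complete flag $(V_i)$ in $T_x^*X$ such
that $V_d$ is conormal to $Y$. For $1\le i\le d$ and $p\ge m$, the complex
$(K_p^{V_i})_Y$ is exact near $x$, by Lemma~\ref{lem:flag}(b) and
Corollary~\ref{cor:pert}. Descending induction on $p$ in \eqref{eq:flag} gives
$H^j_{\{x\}}(K^{V_i}_p)_Y=0$ for $j<i-d$. For $i>d$, ascending induction
preserves the vanishing for $j<0$.
\end{proof}

\subsection{A criterion without strata}

\begin{thm}
\label{thm:strong}
If $\MF$ is strongly filtered perverse, then \eqref{eq:goal} holds, so that
$\aDR\MF$ is isomorphic to a filtered $\cD_X$-module.
\end{thm}

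\begin{proof}
The case $j>0$ follows from (P1) as before. Work in a model in which
$G(x)\succeq-n$ for all $x$, and consider the sets $\Sigma_k$ of
Proposition~\ref{prop:BE} for $L=K_p$. Lemma~\ref{lem:flag}(c) with $d=0$ shows
that $\Sigma_{n+1}=\emptyset$. With $d=n-k+1$, it shows that
$\Sigma_k\subset W_{n-k+1}$ for $1\le k\le n$. By (P3), the proposition applies.
\end{proof}

\subsection{Sharpness}
In these examples the filtration has a single jump, at $p=0$. Thus
$K_p=\cM^\bullet\otimes\Gr^F_p\cD_X$.

\begin{example}
For arbitrary complexes, neither (i) nor (ii) can be omitted. We use the chart
with one stratum, so that the cross-sections are points.

(a) Let $X=\C$ and let $\iota:\C^*\to\C$ be the inclusion. Let $\mathcal I$ be
the sheaf of smooth functions which vanish to infinite order at $0$. Place
$\mathcal I\to\iota_*\mathcal C^\infty_{\C^*}$ in degrees $-2$ and $-1$. Both terms
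are fine sheaves of nuclear Fr\'echet spaces. The only cohomology is a nonzero
sheaf in degree $-1$, supported at $0$, on which $z$ is invertible. So (i), (iii)
and (iv) hold, and \eqref{eq:goal} fails.

(b) Let $X=\C^2$ and $R=\cO_{X,0}$. Regard the \v Cech complex
$R_{z_1}\oplus R_{z_2}\to R_{z_1z_2}$ as a complex of sheaves supported at $0$, in
degrees $-1$ and $0$. Add $\cO_X$ as a direct summand in degree $0$. Every derived
fiber is $\C$ in degree $0$, so (iii) and (iv) hold. Every nonzero cohomology
stalk has a free summand of rank one, so (ii) holds. But
$(H^{-1}\cM^\bullet)_0=R$.
\end{example}

\begin{example}
\label{ex:strong}
(a) Let $C\subset\C^n$ be a line and $\cM^\bullet=\cO_C[1]$. The Koszul resolution
is a model in degrees $[-n,-1]$, so (P1) and (P2) hold. The set $\Ch=T^*X|_C$ has
locally finite $\cH^{2n+2}$-measure, and \eqref{eq:goal} fails.

(b) For a bounded operator $T$ on $\ell^2$, let $L_T$ be the complex
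$z-T:\cO(\ell^2)\to\cO(\ell^2)$ on $\C$, in degrees $-1$ and $0$. Here $W_1$ is
the spectrum of $T$. If $T$ is injective and quasinilpotent, then $L_T[1]$
satisfies all of Definition~\ref{def:sfp} except the closed range condition in
(P2). Again \eqref{eq:goal} fails.

(c) If $T=\operatorname{diag}(1,\frac12,\frac13,\dots)$, then $L_T$ is strongly
filtered perverse. It is not weakly filtered perverse, because (i) would force
every point $1/k$ to be a stratum, contrary to local finiteness at $0$.
\end{example}

\section{Coherence}
\label{sec:coh}

We first show that an acyclic strongly filtered perverse complex is filtered
acyclic. Coherence will follow when this is applied to bounded sequences modulo
relatively compact ones.

\subsection{Restriction to a noncharacteristic hyperplane}

\begin{prop}
\label{prop:CK}
Let $\cM=(\cO(E^\bullet),P)$ be a model near $0\in\C^n$. Let $H\ni0$ be a
hyperplane which is noncharacteristic at $0$. Then there is a model $\cN$ near
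$0$ in $H$ with the following properties.
\begin{itemize}
\item[(a)] The stalks satisfy $H^j\cM_0\simeq H^{j+1}\cN_0$ for all $j$.
\item[(b)] For $y\in H$ near $0$, the fiber $(\Gr^F\cN)(y)$ is exact if and only
if $G(y)$ is. The same is true of exactness in positive degrees.
\item[(c)] If $G(0)\succeq a$, then $(\Gr^F\cN)(0)\succeq a+1$.
\item[(d)] A linear subspace of $H$ which is noncharacteristic at $0$ for $\cM$
is noncharacteristic at $0$ for $\cN$.
\end{itemize}
\end{prop}

\begin{proof}
Take linear coordinates $(s,y)$ with $H=\{s=0\}$. Let $\cV(E)$ be the space of
series $\sum_{k\gg-\infty}u_k(y)e_k$, with $u_k\in\cO_H(E)_0$, such that
$\sum_{k\ge0}u_ks^k/k!$ converges near $0$. Put
\[
\partial_se_k=e_{k-1},\qquad se_k=(k+1)e_{k+1}.
\]
Thus $e_0$ behaves as the Heaviside function, and $e_{-1-i}$ as the $i$-th
derivative of the delta function. Write $\cV=\cV^+\oplus\cV^-$, according as
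$k\ge0$ or $k<0$. Both summands are stable under $s$. The first is $\cO(E)_0$,
and on the second $s$ is locally nilpotent. So operator-valued holomorphic germs
$A$ act on $\cV$, and $[\partial_s,A]=\partial A/\partial s$. Consequently $P$
acts with square zero, and there is an exact sequence of complexes
\begin{equation}
\label{eq:heav}
0\to\cV^-(E^\bullet)\to\cV(E^\bullet)\to\cM_0\to0 .
\end{equation}

\emph{The middle complex is exact.} The operator $\partial_s$ is bijective on
$\cV$. Its inverse $J$ acts on $\cV^+$ as integration from $s=0$. The complex
$\cV(E^\bullet)$ is the increasing union of the subcomplexes
$\bigoplus_q\partial_s^{N-q}\cV^+(E_q^\bullet)$ for $N\ge m$. Fix $N$, and
identify this subcomplex with $\cV^+(E^\bullet)$ by means of the operators
$\partial_s^{N-q}$. We have $J^ls\,\partial_s^l=s-lJ$. So a term
$A(s,y)\partial_s^b\partial_y^\beta$ of $P$, from $E_q$ to $E_{q'}$, becomes
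\begin{equation}
\label{eq:term}
A\bigl(s-(N-q')J,\,y\bigr)\,J^{q-q'-b-|\beta|}\,(J\partial_y)^\beta ,
\end{equation}
where the substitution is made in the Taylor series of $A$. The exponent of $J$
is nonnegative.

For $0<r<1$ consider the norm
\[
\Bigl\|\sum u_{k\gamma}s^ky^\gamma\Bigr\|
=\sum\|u_{k\gamma}\|\,r^{2k+|\gamma|}\,\frac{k!\,|\gamma|!}{(k+|\gamma|)!}.
\]
The last factor lies between $2^{-k-|\gamma|}$ and $1$. Hence $\cV^+$ is the
union, as $r\to0$, of the Banach spaces defined by these norms. Evaluation on
monomials shows that each of $s$, $y_i$, $J$ and $J\partial_{y_i}$ has norm
$\le r$. Therefore the sum of the terms \eqref{eq:term} differs from the constant
differential $\sigma(0,ds)$ by an operator of norm $O(r)$. Since
$(E^\bullet,\sigma(0,ds))$ is exact, Lemma~\ref{lem:pert} gives exactness for all
small $r$. Passing to the union over $r$, and then over $N$, proves the claim.

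\emph{Construction of $\cN$.} Give the summand $\cO_H(E_q)e_{-1-i}$ the weight
$q+i$. A term $A\partial_s^b\partial_y^\beta$ as above sends $ue_{-1-i}$ to
\[
\sum_l(-1)^l\binom{i+b}{l}(\partial_s^lA)(0,y)\,(\partial_y^\beta u)\,
e_{-1-(i+b-l)} .
\]
The $l$-th summand lowers the weight by $q-q'-b+l\ge|\beta|+l$. So the part of
weight $\le p$ is a model $\cN^{(p)}$ on $H$, and
$\cV^-(E^\bullet)=\bigcup_p\cN^{(p)}_0$. Only the summands with $l=0$ and
$b+|\beta|=q-q'$ contribute to its symbol. If we write $\tau^i$ for $e_{-1-i}$,
its symbol complex at $(y,\eta)$ is therefore
\begin{equation}
\label{eq:symb}
\Bigl(\bigoplus_qE^\bullet_q\otimes\C[\tau]_{\le p-q},\
\sigma(y,\tau\,ds+\eta)\Bigr).
\end{equation}
In particular $\cN^{(p)}/\cN^{(p-1)}=(K^V_p)_H$, where $V=\C\,ds$.

Put $\cN=\cN^{(m)}$. For $p\ge m$ and $y$ near $0$, the complex
$K^V_p(y)=(E^\bullet,\sigma(y,ds))$ is exact. So $\cN_0\to\cV^-(E^\bullet)$ is a
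quasi-isomorphism, and (a) follows from \eqref{eq:heav}. Parts (b) and (c) follow
from parts (a) and (c) of Lemma~\ref{lem:flag}. Finally, let $\eta\ne0$ and let
$V'$ be the span of $ds$ and $\eta$. Homogenization identifies \eqref{eq:symb},
for $p=m$ and $y=0$, with $K_m^{V'}(0)$. So (d) follows from
Lemma~\ref{lem:flag}(b).
\end{proof}

\subsection{Acyclic complexes}

\begin{prop}
\label{prop:rigid}
If $\MF$ is strongly filtered perverse and $\cM^\bullet$ is acyclic, then $G(x)$
is exact for all $x$. Thus $\MF$ is filtered acyclic.
\end{prop}

\begin{proof}
Let $Z$ be the set of points where $G(x)$ is not exact, and suppose that
$Z\ne\emptyset$. Let $d\ge0$ be the largest dimension of a noncharacteristic
subspace at a point of $Z$. Take a point where it is attained as the origin of a
model satisfying (P2). Then $\cH^{2d+2}(Z)=0$: this is trivial for $d=n$, and
otherwise $Z\subset W_{d+1}$.

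The linear subspaces $Y$ of codimension $d$ which are noncharacteristic at $0$
form a nonempty open subset of the Grassmannian. By Lemma~\ref{lem:slice}, one of
them satisfies $\cH^2(Y\cap Z)=0$. Put $k=\dim Y$. Applying
Proposition~\ref{prop:CK} $d$ times, along a flag from $\C^n$ to $Y$, we obtain a
model $\cN$ near $0$ in $Y$ with acyclic stalk $\cN_0$. The complex $L=\Gr^F\cN$
has exact fibers outside $Z$. Its fiber $L(0)$ is not exact, but it is exact in
positive degrees and satisfies $L(0)\succeq-k$.

After shrinking $Y$, the sets of Proposition~\ref{prop:BE} for $L$ satisfy
$\Sigma_{k+1}=\emptyset$ and $\Sigma_i\subset Y\cap Z$ for all $i$. That
proposition and Corollary~\ref{cor:pert}(b) show that $L_0$ has cohomology only
in degree $0$. Hence $H^0\cN_0$ has a finite filtration whose associated graded
space is $H^0L_0$. As $\cN_0$ is acyclic, so is $L_0$. Then $L(0)$ is exact, a
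contradiction.
\end{proof}

\subsection{Bounded sequences modulo compact ones}
\label{subsec:calkin}
For a Banach space $E$, let $\widetilde E$ be the quotient of $\ell^\infty(E)$ by
the closed subspace of relatively compact sequences. A bounded operator $A$
induces an operator $\widetilde A$ with $\|\widetilde A\|\le\|A\|$.

Under a surjection of Banach spaces, bounded sequences have bounded lifts, and
relatively compact sequences have relatively compact lifts. So
$E\mapsto\widetilde E$ preserves short exact sequences. It therefore preserves
the property $C\succeq a$, and also exactness in all degrees $>b$.

\begin{lemma}[cf.\ \cite{EP}]
\label{lem:fred}
If $\widetilde C$ is exact, then $H^\bullet C$ is finite-dimensional.
\end{lemma}

\begin{proof}
Suppose that a differential $D$ does not have closed range. Then there is a
bounded sequence $u_i$, at distance $1$ from $\ker D$, with $Du_i\to0$. Exactness
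gives $u_i=Dw_i+k_i$ with $(k_i)$ relatively compact. A limit point of $(k_i)$
lies in $\ker D$ and is at distance $1$ from it, which is absurd. So each $H^jC$
is a Banach space. By exactness, every bounded sequence in it is relatively
compact.
\end{proof}

Applying the functor to the coefficients of a model $\cM=(\cO(E^\bullet),P)$
gives a model $\widetilde\cM=(\cO(\widetilde E^\bullet),\widetilde P)$.

\begin{lemma}
\label{lem:tilde}
If $H^\bullet\cM_x$ has at most countable dimension, then $\widetilde\cM_x$ is
acyclic.
\end{lemma}

\begin{proof}
Take $x=0$, and fix $j$ and $\rho$. Choose cocycles $v_1,v_2,\dots$ whose classes
form a basis of $H^j\cM_0$. Let $Z_\rho\subset E^j\{z\}_\rho$ be the closed
subspace of cocycles. For $N\ge1$, the triples
\[
(u,w,v)\in Z_\rho\times E^{j-1}\{z\}_{1/N}\times\langle v_i:i\le N\rangle
\quad\text{with $u=Pw+v$ as germs}
\]
form a Banach space, since the equation can be checked on Taylor coefficients.
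The images of these spaces in $Z_\rho$ cover it. By Baire's theorem and the open
mapping theorem, one of them maps onto $Z_\rho$. Lifting sequences, we obtain the
following.
\begin{itemize}
\item[$(*)$] Every bounded sequence in $Z_\rho$ has the form $u_i=Pw_i+v'_i$,
where $(w_i)$ is bounded in some $E^{j-1}\{z\}_{\rho'}$ and $(v_i')$ is bounded in
a finite-dimensional space. If $(u_i)$ is relatively compact, then $(w_i)$ can be
chosen relatively compact. If $u_i$ is a boundary, then $v'_i=0$.
\end{itemize}

Now let $\tilde u$ be a cocycle in $\widetilde\cM_0$. Lift its Taylor
coefficients to $\ell^\infty(E)$, at most doubling their norms. This gives a
bounded sequence $u_i$ in some $E\{z\}_\rho$. For small $\rho$, the sequence
$Pu_i$ is bounded in $E\{z\}_{\rho/2}$. Each of its Taylor coefficients forms a
relatively compact sequence, because $\widetilde P\tilde u=0$. Hence $(Pu_i)$ is
relatively compact in $E\{z\}_{\rho/4}$.

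By $(*)$ we have $Pu_i=Pk_i$, with $(k_i)$ relatively compact for some radius.
Applying $(*)$ to the cocycles $u_i-k_i$, we get $u_i=Pw_i+k_i+v_i'$. The bounded
sequence $(w_i)$ defines a germ $\tilde w$, and $\widetilde P\tilde w=\tilde u$.
\end{proof}

\subsection{The characterization of holonomic Cohen--Macaulay modules}
Recall that a coherent filtered $\cD_X$-module $(M,F_\bullet)$ is called
Cohen--Macaulay when $\Gr^FM$ is Cohen--Macaulay over $\Gr^F\cD_X$.

\begin{thm}
\label{thm:coh}
For a filtered differential complex $\MF$ on $X$, the following are equivalent.
\begin{itemize}
\item[(a)] In the filtered derived category, $\MF\simeq\DR(M,F_\bullet)$ for a
coherent holonomic Cohen--Macaulay filtered $\cD_X$-module $(M,F_\bullet)$.
\item[(b)] $\MF$ is strongly filtered perverse, and the stalks of
$H^\bullet\cM^\bullet$ are finite-dimensional.
\item[(c)] $\MF$ is strongly filtered perverse, and the stalks of
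$H^\bullet\cM^\bullet$ have at most countable dimension.
\end{itemize}
\end{thm}

\begin{proof}
Let $R$ be the localization of $\Gr^F\cD_{X,x}$ at its graded maximal ideal. It
is a regular local ring of dimension $2n$. For the de~Rham complex of a coherent
filtered module we have
\begin{equation}
\label{eq:tor}
H^{-i}G(x)=\Tor_i^R(\Gr^FM_x\otimes R,\C).
\end{equation}

Assume (a). There are finite-dimensional models, in which all ranges are closed.
Conditions (P1) and (P2) follow from \eqref{eq:tor} and the Auslander--Buchsbaum
formula. Condition (P3) follows from Lemma~\ref{lem:P3}. The de~Rham complex of a
holonomic module is constructible \cite{K2}. This proves (b), which clearly
implies (c).

Assume (c). By Theorem~\ref{thm:strong}, $\aDR\MF$ is isomorphic to a filtered
module $(M,F_\bullet)$. The properties to be proved are local, so we work in a
model $\cM$ with $G(x)\succeq-n$ for all $x$. The model $\widetilde\cM$ satisfies
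(P1) and (P2), by Corollary~\ref{cor:pert}(b) and the exactness properties of
$E\mapsto\widetilde E$. Its characteristic set is contained in that of $\cM$, so
it satisfies (P3) as well. It is acyclic by Lemma~\ref{lem:tilde}.

By Proposition~\ref{prop:rigid}, the complex $\widetilde{G(x)}$ is exact for all
$x$. Lemma~\ref{lem:fred} and Corollary~\ref{cor:pert}(c) show that $G$ has
coherent cohomology. By \cite[(2.2.10.5)]{S1}, this is equivalent to coherence of
$H^\bullet K=\Gr^FM$ over $\Gr^F\cD_X$. So $M$ is coherent and its filtration is
good.

Suppose that $\Ch(M)$ has an irreducible component of dimension $>n$. This
component is conic, so its image $B$ in $X$ is analytic, of some dimension
$d\ge1$. Its fibers over $B$ are cones of dimension $>n-d$. They meet every
$d$-dimensional subspace nontrivially. Thus $B\subset W_d$, contrary to (P3). So
$M$ is holonomic.

Finally, (P2) and \eqref{eq:tor} show that $\Gr^FM_x\otimes R$ has projective
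dimension $\le n$, and hence depth $\ge n$. Its dimension is $\le n$, so it is
Cohen--Macaulay. Being graded, $\Gr^FM_x$ is then Cohen--Macaulay too.
\end{proof}

\subsection{Sharpness}
The following examples on $X=\C$ show that neither (P3) nor the closed range
condition can be omitted from Theorem~\ref{thm:coh}, even when \eqref{eq:goal} is
known.

\begin{example}
\label{ex:acyclic}
Define $T$ on $\ell^2$ by $Te_i=i^{-2}e_{i+1}$ for $i\ge1$. Then $T$ is injective
and not surjective, and $\|T^k\|=(k!)^{-2}$. Consider the model
\[
1+T\partial:\cO(\ell^2)\to\cO(\ell^2),\qquad E^{-1}=E^{-1}_1,\quad E^0=E^0_0 .
\]
It is acyclic, because $\sum(-T\partial)^k$ converges on every open set by
Cauchy's estimates. It satisfies (P1) and (P2). For $p\ge1$ the complex $K_p$ is
$T:\cO(\ell^2)\to\cO(\ell^2)$, and $K_0=\cO(\ell^2)$. So (i)--(iv) hold for the
chart with one stratum. Nevertheless $G=\cO(\ell^2)[1]\oplus\cO(\ell^2)$ is not
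coherent.
\end{example}

\begin{example}
For $i=0,1$, let $Q_i$ be the Banach space of functions
$\sum_{k\ge0}a_k\partial_w^k(1/w)$ on $\C^*$ with finite norm
$\sum|a_k|((k+i)!)^2$. Multiplication by $w$ maps $Q_i$ boundedly to
$Q_i\oplus\C$, and it is quasinilpotent modulo $\C$. Hence
$z-w:\cO(Q_i)\to\cO(Q_i\oplus\C)$ is injective. Setting $w=z$ identifies its
cokernel with the sheaf $\mathcal G_i=\cO+Q_i\subset\iota_*\cO_{\C^*}$.

Let $\cM^\bullet$ be $\partial:\mathcal G_1\to\mathcal G_0$, with $\mathcal G_i$
in degree $-i$ and with its filtration jumping at $i$. The operator
$\partial_z+\partial_w$ on these resolutions provides a model. The stalks of
$H^\bullet\cM^\bullet$ are finite-dimensional, since $\partial_w$ maps $Q_1$
isomorphically onto a hyperplane of $Q_0$. The hypotheses of
Corollary~\ref{cor:main} hold for the strata $\{0\}$ and $\C^*$. In particular
(P1) and (P3) hold, and the fibers of $G$ are exact in degrees $<-1$. But the
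$\mathcal G_i$ are not coherent.
\end{example}

\section{An application to $L^2$ cohomology}
\label{sec:appl}

\subsection{Models for fine complexes}
\label{subsec:fine}

\begin{prop}
\label{prop:fine}
Let $\MF$ be a filtered differential complex with finite filtration, such that
the $\cM^j$ are $\mathcal C^\infty_X$-modules and the $F_p\cM^j$ are
$\mathcal C^\infty_X$-submodules. Let $Q$ be a compact coordinate polydisc.
Suppose that the spaces $B^j$ of sections of $\cM^j$ supported in $Q$ have Banach
norms with these properties: the differential $d$ is bounded, multiplication
$\mathcal C^\infty(X)\times B^j\to B^j$ is continuous, and the $F_pB^j$ are closed
and complemented. Then $\MF$ is of Banach type on the interior of $Q$.
\end{prop}

\begin{proof}
Let $T_i$ be multiplication by the $i$-th coordinate on $B=B^\bullet$. Define
$d_0=d$ and $d_{\alpha+e_i}=[d_\alpha,T_i]$. As $d$ is a filtered differential
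operator, $d_\alpha F_p\subset F_{p-|\alpha|}$. Put
$P=\sum d_\alpha\partial^\alpha/\alpha!$, acting on $\cO(B)$. On polynomials we
have
\[
P=e^{-T\cdot\partial}\,d\,e^{T\cdot\partial},\qquad
z_i-T_i=e^{-T\cdot\partial}\,z_i\,e^{T\cdot\partial}.
\]
So $P^2=0$, and $P$ commutes with the $z_i-T_i$. Once the filtration of $B$ is
split, the total Koszul complex of $z-T$ on $(\cO(B),P)$ is a model.

By nuclearity, multiplication extends to a $\mathcal C^\infty(X)$-linear map
$\mathcal C^\infty(X,B)\to B$. This map is local, and it induces
$\epsilon:\cO(B)\to\cM^\bullet$. Clearly $\epsilon\circ(z_i-T_i)=0$. Leibniz's rule
gives $\epsilon P=d\epsilon$ on functions $f(z)b$, and continuity extends this to
all of $\cO(B)$. It remains to show that the Koszul complex on $\cO(F_pB^j)$
resolves $F_p\cM^j$. We check this at an interior point of $Q$, taken as the
origin, and we write $B$ for $F_pB^j$.

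Let $B'_\delta\subset B$ be the closed subspace of sections which vanish on
$\Delta_\delta$, and put $B_\delta=B/B'_\delta$. The limit of the $B_\delta$ as
$\delta\to0$ is the stalk of $F_p\cM^j$. There are smooth functions $g_i$ with
$\sum g_iz_i=1$ near $Q\setminus\Delta_\delta$. So the Koszul complex of $T$ on
$B'_\delta$ is exact. By Corollary~\ref{cor:pert}(b), so is that of $z-T$ on
$\cO(B'_\delta)_0$. We may therefore replace $\cO(B)_0$ by
\[
\varinjlim_\delta\cO(B_\delta)_0=
\varinjlim_\delta\Gamma(\Delta_{2\delta},\cO(B_\delta)).
\]

On $B_\delta$, the operator $T_i^k$ is multiplication by $\chi z_i^k$, for any
cutoff function $\chi$ equal to $1$ on $\Delta_\delta$. Hence $T_i$ has spectral
radius $\le\delta$ there. Successive division by the $z_i-T_i$ now shows that they
form a regular sequence on $\Gamma(\Delta_{2\delta},\cO(B_\delta))$. The quotient
is identified with $B_\delta$ by $\sum u_\alpha z^\alpha\mapsto\sum T^\alpha
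u_\alpha$. In the limit this map is $\epsilon$.
\end{proof}

\subsection{The $L^2$-complex}
\label{subsec:l2}
Let $Z\subset X$ be a closed analytic subset of pure dimension, and let $Z^\circ$
be a smooth dense Zariski-open subset of it. Let $\mathbb E$ be a polarized
variation of Hodge structure on $Z^\circ$. Give $Z^\circ$ a Hermitian metric
which, locally on $X$, is bounded below by the restriction of a Hermitian metric
on $X$. Let $(\mathcal A^\bullet_{(2)},F_\bullet)$ be the complex of
$\mathbb E$-valued forms which, together with their differentials, are square
integrable locally on $X$. It carries the Hodge filtration, and we shift its
degrees by $\dim Z$.

The differentials of smooth functions on $X$ are locally bounded for this metric.
The forms supported in a compact set therefore make up a Hilbert space, under the
graph norm, on which $\mathcal C^\infty(X)$ acts continuously. The Hodge
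filtration consists of closed submodules. By Proposition~\ref{prop:fine}, the
$L^2$-complex is of Banach type.

\begin{cor}
\mbox{}
\begin{itemize}
\item[(a)] If $(\mathcal A^\bullet_{(2)},F_\bullet)$ satisfies {\rm(iii)} and
{\rm(iv)}, then it is isomorphic to the de~Rham complex of a filtered
$\cD_X$-module.
\item[(b)] Suppose that it is strongly filtered perverse and that, without its
filtration, it is isomorphic to the intersection complex of $\mathbb E$. Then it
is isomorphic to the de~Rham complex of a coherent holonomic Cohen--Macaulay
filtered module. In particular, the sheaves $H^j\Gr^F_p\mathcal A^\bullet_{(2)}$
are coherent.
\item[(c)] In the situation of {\rm(b)}, let $(N,F_\bullet)$ underlie a pure
Hodge module whose perverse sheaf is this intersection complex. If
$\DR(N,F_\bullet)$ is a direct summand of
$(\mathcal A^\bullet_{(2)},F_\bullet)$ in the filtered derived category, then the
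two are isomorphic.
\end{itemize}
\end{cor}

\begin{proof}
Parts (a) and (b) follow from Theorems~\ref{thm:main} and~\ref{thm:coh}. In (c),
the complementary summand is acyclic, as one sees by comparing the dimensions of
the stalks. By (b), it corresponds to a direct summand of a coherent holonomic
Cohen--Macaulay filtered module. So it is strongly filtered perverse by
Theorem~\ref{thm:coh}, and it vanishes by Proposition~\ref{prop:rigid}.
\end{proof}

Part (c) should be compared with \cite[Proposition 6.1.1]{BSY}, which concerns a
normal crossing divisor and takes the splitting from \cite[Remark 3.15]{S2}.
There, weak filtered perversity is assumed for every direct summand, and the
restriction to every cross-section is assumed to be an intersection complex. Here
the hypotheses of perversity and of comparison with the intersection complex are
imposed on the $L^2$-complex alone.

\begin{thebibliography}{CGM}

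\bibitem[Bi]{Bi} E.~Bishop, \emph{Analytic functions with values in a Fr\'echet
space}, Pacific J. Math. \textbf{12} (1962), 1177--1192.

\bibitem[BSY]{BSY} P.~Bressler, M.~Saito and B.~Youssin, \emph{Filtered perverse
complexes}, Math. Res. Lett. \textbf{5} (1998), 119--136. Numbering as in
arXiv:alg-geom/9607020.

\bibitem[BE]{BE} D.~Buchsbaum and D.~Eisenbud, \emph{What makes a complex
exact?}, J. Algebra \textbf{25} (1973), 259--268.

\bibitem[BHW]{BHW} J.~Buoni, R.~Harte and T.~Wickstead, \emph{Upper and lower
Fredholm spectra}, Proc. Amer. Math. Soc. \textbf{66} (1977), 309--314.

\bibitem[CGM]{CGM} J.~Cheeger, M.~Goresky and R.~MacPherson,
\emph{$L^2$-cohomology and intersection homology of singular algebraic
varieties}, Ann. of Math. Stud. \textbf{102} (1982), 303--340.

\bibitem[EP]{EP} J.~Eschmeier and M.~Putinar, \emph{Spectral decompositions and
analytic sheaves}, Oxford University Press, 1996.

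\bibitem[Fe]{Fe} H.~Federer, \emph{Geometric measure theory}, Springer, 1969.

\bibitem[K1]{K1} M.~Kashiwara, \emph{Algebraic study of systems of partial
differential equations}, M\'em. Soc. Math. France \textbf{63} (1995).

\bibitem[K2]{K2} M.~Kashiwara, \emph{On the maximally overdetermined system of
linear differential equations, I}, Publ. RIMS \textbf{10} (1975), 563--579.

\bibitem[KS]{KS} M.~Kashiwara and P.~Schapira, \emph{Sheaves on manifolds},
Springer, 1990.

\bibitem[Le]{Le} J.~Leiterer, \emph{Banach coherent analytic Fr\'echet sheaves},
Math. Nachr. \textbf{85} (1978), 91--109.

\bibitem[Lo]{Lo} E.~Looijenga, \emph{Hodge decomposition of $L_2$-cohomology and
intersection cohomology of a Shimura variety}, arXiv:2501.19253.

\bibitem[Mo]{Mo} T.~Mochizuki, \emph{$L^2$-complexes and twistor complexes of
tame harmonic bundles}, arXiv:2204.10443.

\bibitem[S1]{S1} M.~Saito, \emph{Modules de Hodge polarisables}, Publ. RIMS
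\textbf{24} (1988), 849--995.

\bibitem[S2]{S2} M.~Saito, \emph{Mixed Hodge modules}, Publ. RIMS \textbf{26}
(1990), 221--333.

\bibitem[Sh]{Sh} B.~Shiffman, \emph{On the removal of singularities of analytic
sets}, Michigan Math. J. \textbf{15} (1968), 111--120.

\bibitem[T]{T} J.~L.~Taylor, \emph{A joint spectrum for several commuting
operators}, J. Funct. Anal. \textbf{6} (1970), 172--191.

\end{thebibliography}

\end{document}
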